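# Transmission Law for Slow Solitons in a Disordered Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a slow soliton travels in the Ablowitz-Ladik (AL) lattice with weak Gaussian disorder. A soliton of velocity $v$, incident on a slab of $L$ sites with disorder strength $\sigma\ll v^2$, is transmitted with probability $e^{-L/\ell}+o(1)$ and is otherwise reflected. The mean free path $\ell$ is found explicitly, prefactor included, and $\ln\ell$ grows as $v^4/\sigma^2$. Both outcomes are elastic up to an error exponentially small in $1/v$. The law is proved for the full lattice equation and for all $L\le\min(\ell^2,e^{c/v})$. It rests on a deterministic theorem: in any weak bounded potential, a slow soliton arriving from a clean region follows the generalized Peierls-Nabarro potential for an exponentially long time.

PACS numbers: 05.45.Yv, 42.65.Tg

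***Introduction***—Localized modes of nonlinear lattices transport mass and energy only while they remain mobile. Their mobility is usually discussed through the Peierls-Nabarro (PN) potential, in which the mode moves as a particle [1]. This potential is flat for the integrable AL lattice [2], and perturbations generate one that can be computed in the adiabatic approximation [3]. Sun, Fishman and Soffer [4] did so for on-site disorder. They obtained the variance of the effective potential and found numerically that large solitons are reflected more easily than small ones. Their description neglects radiation, is aimed at short times, and does not give the distance that a soliton covers. In [5] they reported a numerical scaling of the first reflection time and asked for a statistical theory.

Other work concerns different regimes. Garnier [6] derived the radiative decay of AL solitons in the limit of weak disorder at fixed velocity. For the continuous nonlinear Schrödinger (NLS) equation, particle dynamics has been justified in slowly varying potentials, including random ones, for times of the order of a power of the small parameter [7]. Bambusi and Maspero [8] showed, in three dimensions, that the mechanical energy of a soliton in a Schwartz potential of size $\delta$ changes by $O(\delta^{3/2})$ over any fixed power of $1/\delta$. They allow more initial radiation than we do, but they use dispersive estimates, which are not available in extended disorder. For general Hamiltonian systems with infinitely many fast modes, Kristiansen and Wulff [9] constructed exponentially accurate slow manifolds. They proved stability for times $\eta^{-2}$, where $\eta$ is the ratio of time scales.

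*In this work* we treat a slow soliton whose kinetic energy is well above the typical barrier. Only a rare fluctuation can stop it, so the equation must be controlled for an exponentially long time. We obtain this control without dispersion, by showing that the number of radiation quanta is almost conserved (Theorem 1). The transmission law then follows from the extremes of the effective potential (Theorem 2). To our knowledge, it is the first such law proved for a nonlinear lattice equation rather than for its particle approximation.

We use several known ideas: symplectic modulation and coercivity [7,10], the iterative improvement of slow manifolds of Neishtadt and MacKay (see [9]), and superadiabatic projections [11]. Extremes of Gaussian processes with periodic variance are studied in [12]. We prove the version needed here, including the shape of the first high barrier.

***Soliton transmission in the disordered Ablowitz-Ladik lattice***—Consider, for a bounded real sequence $\varepsilon_n$,

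$$i\dot\psi_n=-(\psi_{n-1}+\psi_{n+1})(1+|\psi_n|^2)+\varepsilon_n\psi_n. \tag{1}$$

We regard the square-summable sequences as a real Hilbert space with norm $\|\cdot\|$, and write $J$ for multiplication by $i$. Let $u_n$ have the phase of $\psi_n$, with $|u_n|^2=\ln(1+|\psi_n|^2)$. This change of variables and its inverse are analytic, uniformly on bounded sets. It turns (1) into $i\dot u_n=\partial H/\partial\bar u_n$, where

$$H=H_0+H_1,\qquad H_0=-2\,\mathrm{Re}\sum_n\psi_n\bar\psi_{n+1},\qquad H_1=\sum_n\varepsilon_n|u_n|^2 .$$

Both $H$ and $N=\|u\|^2$ are conserved, so solutions are global. We write $\dot u=F(u)=F_0(u)+F_1(u)$. With $\Omega(\xi,\xi')=2\,\mathrm{Im}\sum\bar\xi_n\xi'_n$ we have $\Omega(F(u),\xi)=DH(u)\xi$. Since Hessians are symmetric, each operator $B=DF(u)-aJ$ or $B=DF_0(u)-aJ$ with real $a$ satisfies

$$\Omega(B\xi,\xi')+\Omega(\xi,B\xi')=0. \tag{2}$$

The AL soliton is $e^{\theta J}S(z)$, where $z=(x,k,\mu)$ and

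$$S_n(z)=\sqrt{\rho_\mu(n-x)}\;e^{ik(n-x)},\qquad \rho_\mu(y)=\ln\!\left[1+\frac{\sinh^2\mu}{\cosh^2\mu y}\right].$$

Put $e_\alpha=\partial_\alpha S$ for $\alpha=x,k,\mu$, and $e_\theta=JS$. The soliton solves the clean equation exactly [2,3], that is,

$$F_0(S)=v\,e_x+\omega\,e_\theta,\qquad v=\frac{2\sinh\mu}{\mu}\sin k,\qquad \omega=2\cosh\mu\cos k+kv. \tag{3}$$

The density $\rho_\mu$ is the second difference of $\ln\cosh\mu y$. Its Fourier transform is therefore

$$\hat\rho_\mu(q)=\frac{4\pi\sin^2(q/2)}{q\,\sinh(\pi q/2\mu)}\ \ge 0. \tag{4}$$

This has double zeros at the nonzero multiples of $2\pi$. Poisson summation gives $\sum_n\rho_\mu(n-x)=2\mu$ and $\sum_n(n-x)\rho_\mu(n-x)=0$. On the soliton manifold we thus have $\sum|u_n|^2\,d\arg u_n=2\mu(d\theta-k\,dx)$, and

$$\Omega=2\,d\mu\wedge d\theta+dx\wedge d(2\mu k),\qquad H=-4\sinh\mu\cos k+\sum_n\varepsilon_n\rho_\mu(n-x). \tag{5}$$

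This form is nondegenerate. Hence the span $T(z)$ of the four $e_\alpha$ has an $\Omega$-orthogonal complement $Y(z)$. Let $\Pi(z)$ be the projection on $Y(z)$ along $T(z)$. By the implicit function theorem, a state near the manifold has a locally unique, smooth decomposition

$$u=e^{\theta J}\,[S(z)+w],\qquad w\in Y(z). \tag{6}$$

The bounds are uniform in $x$, because $x\to x+1$ is a lattice shift.

Fix the initial soliton parameter $\mu_0>0$. The positive constants $c,C$ depend only on $\mu_0$ and may change from line to line. Define

$$p=\frac{\rho_{\mu_0}}{2\mu_0},\qquad U(x)=\sum_n\varepsilon_n\,p(n-x),\qquad K(k)=\frac{2\sinh\mu_0}{\mu_0}(1-\cos k).$$

Up to an additive constant, $U$ is the effective potential of [4]. It is a weighted average of the $\varepsilon_n$. We also put

$$\mathcal E=K(k)+U(x),\qquad d(x)=\sup_n|\varepsilon_n|\,e^{-\mu_0|n-\mathrm{Re}\,x|/2}.$$

The function $d$ measures the disorder near $x$, and $|U(x)|\le Cd(x)$.

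**Theorem 1.** *Let $|\varepsilon_n|\le\delta$ for all $n$, with $\delta$ small enough in terms of $\mu_0$. Let $u(0)=S(x_0,k_0,\mu_0)$, with $|k_0|\le\pi$ and $K(k_0)\le\delta$.*

*(a) For all $t$ the solution has the form (6), with $\mu=\mu_0-\|w\|^2/2$ and*

$$k^2+\|w\|^2\le C\delta,\qquad \mathcal E(t)\le\mathcal E(0)+C\delta^2, \tag{7}$$

$$|\dot x-K'(k)|+|\dot k+U'(x)|+|\mathcal E(t)-\mathcal E(0)|\le C(\delta\|w\|+\|w\|^2). \tag{8}$$

*(b) With $m=d(x_0)+e^{-c/\sqrt\delta}$,*

$$\|w(t)\|\le C\,[\,d(x(t))+m\,]\qquad\text{for }|t|\le c/m. \tag{9}$$

*In particular, the errors in (8) are $O(\delta^2)$ on this interval.*

By (7), the soliton never passes a point where $U>\mathcal E(0)+C\delta^2$. Trapping between two such barriers, as seen in [4], is therefore permanent. For a soliton placed inside the disorder, (9) lasts for a time at least $c/\delta$. For one that starts at distance $\delta^{-1/2}$ from the disorder, it lasts for a time $e^{c/\sqrt\delta}$.

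Now let $\varepsilon_n=\sigma g_n$ for $1\le n\le L$, and $\varepsilon_n=0$ elsewhere. The $g_n$, $n\in\mathbb Z$, are independent standard Gaussian variables. Deep inside the slab, $U/\sigma$ is close to

$$V(x)=\sum_{n\in\mathbb Z}g_n\,p(n-x).$$

The variance $s^2(x)=\sum_np(n-x)^2$ is periodic. Its Fourier coefficients are $(\hat p*\hat p)(2\pi j)/2\pi$, and they are positive by (4). So the maximum of $s^2(x)$ is attained exactly at the integers and is nondegenerate. Put

$$s^2=\sum_np(n)^2\le1,\qquad \lambda=\sum_np'(n)^2,\qquad \kappa=-\sum_np(n)p''(n).$$

The second derivative of $s^2(x)$ at $0$ is $2(\lambda-\kappa)$, so $0<\lambda<\kappa$.

We launch the soliton from $x_0=-1/k_0$ with $k_0>0$, and define

$$E=K(k_0),\qquad b=\frac E\sigma,\qquad \ell=\sqrt{2\pi\Big(1-\frac\lambda\kappa\Big)}\;\frac bs\,\exp\!\Big(\frac{b^2}{2s^2}\Big). \tag{10}$$

The soliton is *transmitted* if it reaches $L+1/k_0$ without turning. It is *reflected* if it returns to $x_0$ and never, at any time, passes $L$. Its penetration depth is $x_{\max}=\sup_{t\ge0}x(t)$.

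**Theorem 2.** *There is $c>0$ with the following property. Let $k_0\to0$ and $b\to\infty$, with $L\le\min(\ell^2,e^{c/k_0})$. Then*

$$\mathbb P(\text{transmitted})=e^{-L/\ell}+o(1),\qquad \sup_{0\le y\le L}\big|\mathbb P(x_{\max}>y)-e^{-y/\ell}\big|\to0. \tag{11}$$

*With probability tending to one, the soliton is either transmitted or reflected, and on arrival at $L+1/k_0$ or $x_0$ it satisfies*

$$\|w\|+\big||k|-k_0\big|+|\mu-\mu_0|\le e^{-c/k_0}. \tag{12}$$

In terms of the incident velocity $v$, (10) gives

$$\ln\ell=(1+o(1))\,\frac{\mu_0^2}{32\,s^2\sinh^2\mu_0}\;\frac{v^4}{\sigma^2}. \tag{13}$$

The theorem thus covers the whole crossover from transparent to opaque slabs when $\sigma^{1/2}\ll v\le c\,\sigma^{2/5}$. In that range $\ell$ reaches $\exp(c\,\sigma^{-2/5})$.

The coefficient in (13) decreases strictly with $\mu_0$, which proves in this regime that smaller solitons are more mobile. To see this, note that

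$$\sum_{|j|\le n}p(j)=\int_n^{n+1}\tanh(\mu_0y)\,dy$$

increases with $\mu_0$. Let $\tilde p$ belong to a larger $\mu_0$. Then $\tilde p+p$ is a positive combination of indicators of intervals $[-n,n]$, so $\sum(\tilde p-p)(\tilde p+p)>0$. Hence $s$ increases, and so does $\sinh\mu_0/\mu_0$.

***Statistics of the high barriers***—We first derive Theorem 2 from Theorem 1. We use the Borell-TIS inequality [13]: a continuous centered Gaussian process on a compact set, with variance at most $s_*^2$, has a supremum $M$ of finite mean, and $\mathbb P(M>\mathbb EM+t)\le e^{-t^2/2s_*^2}$.

Let $M_j$ be the maximum of $V$ on the cell $|x-j|\le\frac12$. Take $\tau=\tau(b)\ge0$ with $b\tau\to0$. Call the cell *high* if $M_j>b-\tau$. Call it *regular* if

$$M_j\ge b+\tau,\qquad V''\le-2\ \text{ for }|x-j|\le r_1,\qquad V\le b-2\ \text{ for }r_1\le|x-j|\le\tfrac12 .$$

The constant $r_1\in(0,\frac12)$ is fixed below. Let $j_*$ be the first high cell with $j\ge1$.

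**Lemma 1.** *As $b\to\infty$, a given cell is high with probability $(1+o(1))/\ell$. Moreover $\mathbb P(j_*>y)-e^{-y/\ell}\to0$ uniformly in $y\ge0$, and the cell $j_*$ is regular with probability tending to one.*

*Proof. One cell.* On $|x|\le\frac12$ write

$$V(x)=\gamma(x)V(0)+\tilde V(x),\qquad \gamma(x)=s^{-2}\sum_np(n)p(n-x).$$

The process $\tilde V$ is independent of $V(0)$. It vanishes at $0$, and $\tilde V'(0)$ has variance $\lambda$. The function $\gamma$ is even, with $\gamma(0)=1$ and $\gamma''(0)=-\kappa/s^2$. For $x\neq0$ we have $0<\gamma(x)\le s(x)/s<1$. If $\Psi$ is the standard Gaussian tail, then

$$\mathbb P(M_0>b\mid\tilde V)=\Psi(b_*/s),\qquad b_*=\min_x\frac{b-\tilde V(x)}{\gamma(x)} .$$

For fixed $\tilde V$ the minimizer is $O(1/b)$, since $1-\gamma(x)\ge cx^2$. Taylor expansion gives $b(b-b_*)\to s^2\tilde V'(0)^2/2\kappa$. Therefore

$$\frac{\Psi(b_*/s)}{\Psi(b/s)}\to\exp\frac{\tilde V'(0)^2}{2\kappa}. \tag{14}$$

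To dominate this ratio, let $\Gamma$ be the supremum of the modulus of the process $\mathrm{sgn}(x)\tilde V(x)/(s\sqrt{1-\gamma^2})$. This process extends continuously to $x=0$. Its variance is $(s^2(x)-s^2\gamma^2)/(s^2-s^2\gamma^2)<1$ for $x\ne0$, and $\lambda/\kappa<1$ at $0$. By Borell-TIS, $(1+\Gamma)e^{\Gamma^2/2}$ is integrable.

Put $t=\max(b_*,0)/s$. At the minimizer,

$$b/s\le\gamma t+\sqrt{1-\gamma^2}\,\Gamma\le\sqrt{t^2+\Gamma^2}.$$

Since $\Psi(t)\asymp e^{-t^2/2}/(1+t)$ for $t\ge0$, the ratio in (14) is at most $C(1+\Gamma)e^{\Gamma^2/2}$. Dominated convergence now gives

$$\mathbb P(M_0>b)\sim(1-\lambda/\kappa)^{-1/2}\,\Psi(b/s)\sim1/\ell. \tag{15}$$

Shifting the level by $o(1/b)$ does not change this asymptotic value.

*Shape of a high cell.* Each of the following events has probability $o(1/\ell)$:

- $b-\tau<M_0<b+\tau$, by (15);
- $V(0)>b+1$, by the Gaussian tail;
- $M_0>b-\tau$ together with $\|\tilde V\|_{C^2}>\sqrt b$, by the integrable bound above.

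Outside these events, a high cell has $b/2\le V(0)\le b+1$. Choose $r_1$ so that $\gamma''\le-\kappa/2s^2$ on $|x|\le r_1$. On the rest of the cell $\gamma\le1-c$. The cell is then regular for large $b$. So a cell is high but not regular with probability $o(1/\ell)$.

*Two cells.* Let $x$ lie in cell $0$ and $x'$ in cell $j\ne0$. The variance of $V(x)+V(x')$ is strictly below $4s^2$, since equality would require $p(n)=p(n-j)$ for all $n$. By compactness and the decay of the covariance, it is at most $(4-c)s^2$, uniformly in $j$. Borell-TIS gives

$$\mathbb P(M_0>b-1,\ M_j>b-1)\le\ell^{-1-c}. \tag{16}$$

*Many cells.* Let $q=\lceil\ln^2b\rceil$. Define $M_j'$ like $M_j$, but using only the $g_n$ with $|n-j|\le q$. The omitted part has standard deviation and mean supremum at most $Ce^{-2\mu_0q}$. Hence $\mathbb P(|M_j-M'_j|>b^{-2})=o(\ell^{-3})$.

For either sign, the events $A_j=\{M'_j>b-\tau\pm b^{-2}\}$ therefore have probability $(1+o(1))/\ell$ and obey the pair bound (16). Each $A_j$ is independent of the family with $|j'-j|>2q$. The Chen-Stein bound [14, Theorem 1] states that, for finitely many such events,

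$$\Big|\mathbb P\Big(\bigcap_jA_j^c\Big)-e^{-\sum_j\mathbb P(A_j)}\Big|\le\sum_{|j-j'|\le2q}\mathbb P(A_j)\mathbb P(A_{j'})+\sum_{0<|j-j'|\le2q}\mathbb P(A_j\cap A_{j'}).$$

For $1\le j\le y\le R\ell$ with $R$ fixed, the right side is $O(q\ell^{-c})$. The two choices of sign enclose the event $\{j_*>y\}$ up to probability $o(1)$. This proves the exponential law for $y\le R\ell$, and monotonicity extends it to all $y$. Finally, $j_*$ fails to be regular with probability at most $\mathbb P(j_*>R\ell)+R\ell\cdot o(1/\ell)$. This tends to $e^{-R}$, and $R$ is arbitrary. ∎

*Proof of Theorem 2. Reduction to the potential.* Put $\delta=2E/s\asymp k_0^2$. The probability that some $|\varepsilon_n|$ exceeds $\delta$ is at most $2\ell^2e^{-2b^2/s^2}\to0$. We may therefore apply Theorem 1.

Since $d(x_0)\le\delta e^{-\mu_0/2k_0}$, there is $c_1>0$ such that $m\le e^{-c_1/k_0}$ and (9) holds up to $t_*=e^{c_1/k_0}$. For a suitable $\Delta=C\delta^2$ and $t\le t_*$,

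$$|K(k)+U(x)-E|\le\Delta,\qquad|\dot x-K'(k)|\le\Delta,\qquad|\dot k+U'(x)|\le\Delta .$$

Also $U(x(t))\le E+\Delta$ for all $t$, by (7). Wherever $U\le E-2\Delta$ we have $K(k)\ge\Delta$. There $k$ cannot vanish, $\dot x$ has the sign of $k$, and $|\dot x|\ge c\delta$. We distinguish two kinds of potential.

(T) Suppose $U\le E-2\Delta$ everywhere. Then $k$ stays positive and the soliton is transmitted.

(R) Suppose $U$ first reaches $E-2\Delta$ at $x_1$, and then rises with $U'\ge2\Delta$ to the value $E+2\Delta$ at $x_2\le L$. The soliton reaches $x_1$ but never $x_2$. Between these points $\dot k\le-\Delta$, so by (7) it leaves through $x_1$ within a time $C\sqrt\delta/\Delta$. It leaves with $k<0$ and then moves left until it reaches $x_0$. It is thus reflected, with $x_1\le x_{\max}\le x_2$.

In both cases the elapsed time is at most $C(L+1/k_0)/\delta+C\sqrt\delta/\Delta$. This is less than $t_*$ if the constant $c$ of the theorem is below $c_1$. At the exit $d(x)$ is exponentially small in $1/k_0$. By (9) and (8), so are $\|w\|$ and $K(k)-K(k_0)$. This proves (12).

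*Probabilities.* By passing to subsequences, it suffices to treat $k_0b^2\ge1$ and $k_0b^2\le1$ separately. We take $c<1/8$.

Let $k_0b^2\ge1$. Then $L\le e^{cb^2}$, so $L/\ell\to0$ and $\mathbb P(\max_{1\le n\le L}|g_n|>b/2)\to0$. Hence $U\le E/2$ with probability tending to one. Case (T) applies and (11) follows.

Let $k_0b^2\le1$. Then $b\Delta/\sigma\le CEb^2\le Ck_0$, so Lemma 1 applies with $\tau=4\Delta/\sigma+b^{-2}$. Call the cells $q\le j\le L-q$ interior. With probability tending to one:

- on the interior cells, $\|U/\sigma-V\|_{C^2}\le b^{-2}$, since this norm has mean at most $Ce^{-2\mu_0q}$;
- elsewhere on the line, $|U|/\sigma\le b/2$, since its supremum there has mean at most $Cq$;
- none of the at most $2q$ other cells with $1\le j\le L$ is high, and the cell $j_*$ is regular.

If $j_*>L$, then $U\le E-4\Delta$ everywhere and (T) applies. If $j_*\le L$, then $U\le E-4\Delta$ to the left of $j_*-r_1$. On $|x-j_*|\le r_1$, $U$ is concave and its maximum is at least $E+4\Delta$. That interval is shorter than $1$, so concavity gives $U'\ge2\Delta$ until $U$ reaches $E+2\Delta$. Case (R) applies, with $|x_{\max}-j_*|\le\frac12$. Lemma 1 now gives (11). ∎

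Case (T) is deterministic, so it also applies to engineered potentials such as those proposed in [4]. If $|\varepsilon_n|\le CE$ and $U\le E-2\Delta$, the soliton crosses exponentially many sites. By (12), any speed it gains inside is lost again on exit.

***Long-time validity of the effective potential***—We now prove Theorem 1. We may assume $\varepsilon\not\equiv0$, so that $d>0$. Differentiating (3), and using phase invariance for $\alpha=\theta$, gives

$$[DF_0(S)-\omega J]\,e_\alpha-v\,\partial_xe_\alpha=(\partial_\alpha v)\,e_x+(\partial_\alpha\omega)\,e_\theta\ \in T(z). \tag{17}$$

Let $z^\circ=(x,0,\mu_0)$ and $\omega_0=2\cosh\mu_0$. At the resting soliton $S(z^\circ)$ define

$$B^\circ(x)=DF_0-\omega_0J,\qquad\mathcal L=D^2(H_0+\omega_0N),$$

so that $\mathcal L[\xi,\xi']=\Omega(B^\circ\xi,\xi')$.

**Lemma 2.** *Uniformly in real $x$, $\mathcal L[\xi,\xi]\ge c\|\xi\|^2$ on $Y(z^\circ)$. The operator $B^\circ$ preserves $T(z^\circ)$ and $Y(z^\circ)$. It is nilpotent on $T(z^\circ)$. On $Y(z^\circ)$ it is skew-adjoint for the scalar product $\mathcal L$, with spectrum in $\pm i[c,C]$.*

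*Proof.* The resting soliton is a critical point of $H_0+\omega_0N$, so we may compute the Hessian in the variable $\psi$. Let $Q_n=\sinh\mu_0\,\mathrm{sech}\,\mu_0(n-x)$. The Hessian acts on real and imaginary perturbations as $2\mathcal L_+$ and $2\mathcal L_-$, where

$$(\mathcal L_+a)_n=-a_{n+1}-a_{n-1}+\omega_0\frac{1-Q_n^2}{(1+Q_n^2)^2}a_n,\qquad(\mathcal L_-a)_n=-a_{n+1}-a_{n-1}+\frac{\omega_0a_n}{1+Q_n^2}.$$

We have $\mathcal L_-Q=0$ and $\mathcal L_+\partial_xQ=0$. Both kernels are one-dimensional, because the Wronskian of two decaying solutions vanishes. Thus $\ker\mathcal L=\mathrm{span}(e_x,e_\theta)$.

If $\mathcal L_\pm f=0$ and no $f_n$ vanishes, then for finitely supported $a$,

$$\langle a,\mathcal L_\pm a\rangle=\sum_nf_nf_{n+1}\Big(\frac{a_{n+1}}{f_{n+1}}-\frac{a_n}{f_n}\Big)^2 .$$

For $f=Q$ all coefficients are positive. For $f=\partial_xQ$ and $x\notin\mathbb Z$, exactly one is negative. Hence $\mathcal L$ has no two-dimensional negative subspace. By continuity this also holds for $x\in\mathbb Z$.

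By (17), $B^\circ e_\mu=2\sinh\mu_0\,e_\theta$. So $e_\mu$ is $\mathcal L$-orthogonal to $Y$, and (5) gives $\mathcal L[e_\mu,e_\mu]=-4\sinh\mu_0<0$. Therefore $\mathcal L\ge0$ on the hyperplane $\mathcal L$-orthogonal to $e_\mu$. A null vector in this hyperplane lies in $\ker\mathcal L\subset T$, so $\mathcal L$ is strictly positive on $Y$. Since $\omega_0>2$, $\mathcal L$ is a compact perturbation of a coercive form, and it is thus coercive on $Y$. Periodicity in $x$ makes the bound uniform.

By (17), $B^\circ$ preserves $T$ and its square vanishes there. By (2), it preserves $Y$ and is skew for $\mathcal L$. Finally, $\Omega(B^\circ\xi,\xi)\ge c\|\xi\|^2$ gives $\|B^\circ\xi\|\ge c\|\xi\|$ on $Y$. ∎

*Proof of Theorem 1(a).* We work first while $|k|+\|w\|$ stays below a small constant. For $w\in Y(z)$, (3) gives $DH_0(S)w=0$, and also $DN(S)w=0$. Conservation of $N$ then gives $\mu=\mu_0-\|w\|^2/2$. Inserting this in (5) and expanding $H$, we find

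$$H+4\sinh\mu_0=2\mu_0\mathcal E+\tfrac12\mathcal L[w,w]+O(\delta\|w\|+|k|\,\|w\|^2+\|w\|^3).$$

The left side equals $2\mu_0\mathcal E(0)$, which proves the energy bound in (8). As $Y(z)$ is close to $Y(z^\circ)$, Lemma 2 gives

$$\mathcal E(t)+c\|w\|^2\le\mathcal E(0)+C\delta^2 .$$

Since $|U|\le\delta$, this implies (7). The smallness assumption therefore holds for all $t$.

The equation of motion is $F(S+w)=\dot z\cdot\partial S+\dot\theta J(S+w)+\dot w$. Write $(\dot z,\dot\theta)=(v,0,0,\omega)+\beta$. Pair the equation with $e_\alpha$, using $\Omega(\dot w,e_\alpha)=-\Omega(w,\dot z\cdot\partial e_\alpha)$. By (2), the terms linear in $w$ that contain neither $\beta$ nor $F_1$ add up to

$$-\Omega\big(w,\,[DF_0(S)-\omega J]e_\alpha-v\,\partial_xe_\alpha\big),$$

which vanishes by (17). What remains is

$$\sum_{\alpha'}\beta_{\alpha'}\Omega(e_{\alpha'},e_\alpha)=\partial_\alpha[H_1(S)]+O(\delta\|w\|+\|w\|^2+|\beta|\,\|w\|).$$

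Inverting the form (5) gives $\beta_x=0$ and $\beta_k=-U'(x)$, up to $O(\delta\|w\|+\|w\|^2)$. Replacing $\mu$ by $\mu_0$ costs only $O(\|w\|^2)$, here and in $v$. This proves (8). ∎

*Proof of Theorem 1(b).* Put $\eta=\sqrt\delta$. By (a), $|k|$ and $|\mu-\mu_0|$ stay below $A\eta$ for a constant $A$. We complexify the real Hilbert space, so $i$ is now distinct from $J$. For $0<r\le1$ define

$$D_r=\{z\in\mathbb C^3:\ |\mathrm{Im}\,x|<r\,r_0,\ \ |k|<2(1+r)A\eta,\ \ |\mu-\mu_0|<2(1+r)A\eta\}.$$

For a small constant $r_0$, the functions $S$, $\Pi$ and $B^\circ$ are analytic and bounded on a fixed neighborhood of $D_1$. By Lemma 2, three fixed contours enclose the zero, upper and lower parts of the spectrum of $B^\circ(x)$. The resolvent is uniformly bounded on and outside them. The reduced inverse $G(x)$, defined by $B^\circ G=\Pi(z^\circ)$ and $\Pi(z^\circ)G=G$, is also analytic and bounded.

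Let $\mathcal D=a_x\partial_x+a_k\partial_k+a_\mu\partial_\mu$, with $a_x=O(\eta)$ and $a_k,a_\mu=O(\delta)$. Cauchy's estimate gives

$$\sup_{D_{r-h}}\|\mathcal Df\|\le\frac{C\eta}{h}\sup_{D_r}\|f\|. \tag{18}$$

The same holds for the norm $|f|_r=\sup_{D_r}\|f\|/d(x)$, because $d$ changes by a bounded factor over unit distances.

*Step 1: the dressed soliton.* We seek $\Phi=S+W$, with $W(z)\in Y(z)$, and rates $a=(a_x,a_k,a_\mu,a_\theta)$ for which the residual

$$R=F(\Phi)-\mathcal D\Phi-a_\theta J\Phi$$

is exponentially small. Start from $W=0$ and $a=a^0=(v,0,0,\omega)$. Then $R=F_1(S)$ and $|R|_1\le C$.

Given $W,a,R$ on $D_r$, add to $W$ and $a$ the corrections

$$W'=-\Pi(z)GR,\qquad\sum_\alpha a'_\alpha e_\alpha=(1-\Pi(z))R .$$

They are bounded by $C_0\|R\|$, with $C_0$ independent of the step. The new residual is

$$R-\sum_\alpha a'_\alpha e_\alpha+\big[F(\Phi+W')-F(\Phi)-a_\theta JW'\big]-\mathcal DW'-(a'\cdot\partial+a'_\theta J)(W+W').$$

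Assume inductively that $\|W\|+|a-a^0|\le C_*d(x)$. The bracket then equals $B^\circ W'+O(\eta\|R\|)=-\Pi(z)R+O(\eta\|R\|)$. So the first three terms add up to $O(\eta\|R\|)$. The last two are bounded by (18) and by $\|\partial(W+W')\|\le C\eta/h$ on $D_{r-h}$. Hence

$$|R_{\rm new}|_{r-h}\le(C\eta/h)\,|R|_r .$$

Take $h=2C\eta$ and make $\lfloor1/4h\rfloor$ steps. The residual is halved at each step, so the corrections sum geometrically. This closes the induction, with $C_*$ determined by $C_0$ and the first residual alone. On $D_{3/4}$ we obtain

$$\|W\|+|a-a^0|\le Cd(x),\qquad\|R\|\le\chi:=e^{-c/\eta}. \tag{19}$$

All these functions are real for real $z$. From now on $\mathcal D$ uses the final $a$.

*Step 2: separation of positive and negative frequencies.* Put $B(z)=DF(\Phi)-a_\theta J$, so that $B=B^\circ+O(\eta)$. Starting from $Z_{-1}=0$, let $P_j^0,P_j^+,P_j^-$ be the Riesz projections of $B-Z_{j-1}$ for the three contours, and set

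$$Z_j=\sum_{\iota\in\{0,+,-\}}(\mathcal DP_j^\iota)P_j^\iota .$$

The three projections sum to the identity and annihilate each other. Differentiating their products gives $\mathcal DP_j^\iota=[Z_j,P_j^\iota]$. They also commute with $B-Z_{j-1}$, so

$$\mathcal DP_j^\iota-[B,P_j^\iota]=[Z_j-Z_{j-1},P_j^\iota].$$

By (18), $Z_0=O(\eta)$ on $D_{5/8}$. Near $B^\circ$, the Riesz projections are Lipschitz functions of the operator. Applying (18) to $P_j^\iota-P_{j-1}^\iota$ and to $P_{j-1}^\iota$ therefore gives

$$\sup_{D_{r-h}}\|Z_j-Z_{j-1}\|\le\frac{C\eta}h\sup_{D_r}\|Z_{j-1}-Z_{j-2}\| .$$

With $h=2C\eta$ the differences are halved, so every $Z_j$ remains $O(\eta)$. After $\lfloor1/8h\rfloor$ steps we have projections $P^\iota$ on $D_{1/2}$ with

$$\|\mathcal DP^\iota-[B,P^\iota]\|\le\chi, \tag{20}$$

where the constant in $\chi$ has been decreased if necessary.

These projections differ by $O(\eta)$ from those of $B^\circ(x)$. Cauchy's estimate then gives $\partial P^\iota=O(1)$ and $\partial W=O(\eta)$ on $D_{1/4}$. For real $z$, the operators $P^0$ and $\Lambda=i(P^+-P^-)$ are real. Define

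$$I(z,\xi)=\Omega(\Lambda(z)\xi,\xi).$$

For the projections of $B^\circ$, $\Lambda$ equals $B^\circ|B^\circ|^{-1}$ on $Y(z^\circ)$, and the form equals $\mathcal L[\,|B^\circ|^{-1}\xi,\xi]$. This is energy divided by frequency, that is, the number of radiation quanta. It is coercive by Lemma 2. Hence, for small $\eta$,

$$c\|\xi\|^2\le I(z,\xi)\le C\|\xi\|^2\qquad\text{whenever }P^0(z)\xi=0. \tag{21}$$

*Step 3: near conservation of $I$.* We decompose the solution a second time, as

$$u=e^{\hat\theta J}[\Phi(\hat z)+\xi],\qquad P^0(\hat z)\xi=0 .$$

The constraint is equivalent to the four equations $\Omega(P^0\xi,e_\alpha)=0$. Their Jacobian in $(\hat z,\hat\theta)$ is $-\Omega(e_{\alpha'},e_\alpha)+O(\eta+\|\xi\|)$, which is uniformly invertible. By (19), the decomposition exists at $t=0$, with $\|\xi(0)\|\le Cd(x_0)$.

Since $W(\hat z)\in Y(\hat z)$ and (6) is locally unique and Lipschitz,

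$$|z-\hat z|+\|w-W(\hat z)\|\le C\|\xi\|. \tag{22}$$

So $\hat z$ stays in $D_{1/4}$, and the decomposition persists, as long as $\|\xi\|\le c\eta$.

Write the time derivative of $(\hat z,\hat\theta)$ as $a(\hat z)+\beta$. Let $e^\Phi=(\partial\Phi,J\Phi)$, which equals $e+O(\eta)$. From (19) and (20),

$$\dot\xi=B\xi-\beta\cdot e^\Phi+O(\|\xi\|^2+\chi+|\beta|\,\|\xi\|),\qquad\dot P^\iota=[B,P^\iota]+O(\chi+|\beta|).$$

Differentiate $P^0\xi=0$. The terms containing $B$ add up to $BP^0\xi=0$, leaving

$$P^0(\beta\cdot e^\Phi)=O(\|\xi\|^2+\chi+|\beta|\,\|\xi\|).$$

Since $P^0e^\Phi=e+O(\eta)$, we get $|\beta|\le C(\|\xi\|^2+\chi)$. Consequently $\dot\xi=B\xi$ and $\dot\Lambda=[B,\Lambda]$, both up to $O(\|\xi\|^2+\chi)$. It follows that

$$\dot I=\Omega(B\Lambda\xi,\xi)+\Omega(\Lambda\xi,B\xi)+O(\|\xi\|^3+\chi\|\xi\|).$$

The first two terms cancel by (2). Thus linear scattering within the radiation band does not change $I$, and no dispersion or nonresonance condition is needed.

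Put $m=d(x_0)+\sqrt\chi$ and $y=\sqrt{I+m^2}$. By (21), $y(0)\le Cm$ and $|\dot y|\le Cy^2$. Hence $\|\xi\|\le Cm$ for $|t|\le c/m$. As $m\le2\delta\ll\eta$, the condition $\|\xi\|\le c\eta$ holds throughout this interval. Equations (19) and (22) now give (9). ∎

***Lattice with an on-site nonlinearity***—Add $-\nu_n|\psi_n|^2\psi_n$ to the right side of (1), with $|\varepsilon_n|+|\nu_n|\le\delta$. Then $H_1$ gains the term $-\sum\nu_n(e^{|u_n|^2}-1-|u_n|^2)$.

The proof of Theorem 1 used three properties of $H_1$. It is phase invariant, it is analytic and $O(\delta)$ on a fixed complex neighborhood of the solitons, and $\|F_1(S)\|\le Cd(x)$. In addition, $H_1(S)$ does not depend on $k$. All of this remains true if $d$ is defined with $|\varepsilon_n|+|\nu_n|$. So Theorem 1 holds with $U=H_1(S(z^\circ))/2\mu_0$.

For constant $\nu_n=\nu$, Poisson summation shows that $U$ gains, apart from a constant,

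$$-\frac{2\pi^2\nu\sinh^2\mu_0}{\mu_0^3}\sum_{j\ge1}\frac{j\cos2\pi jx}{\sinh(\pi^2j/\mu_0)} .$$

Its first harmonic is the discreteness term of [4]. The time in (9) is at least $c/\delta$, and it is exponentially long when both perturbations vanish within distance $\delta^{-1/2}$ of $x_0$. The standard NLS lattice is not a small perturbation of this kind, and our theorems do not cover it.

***Conclusions***—We have proved that a slow AL soliton entering a weak potential follows the generalized PN potential for an exponentially long time. For Gaussian disorder, its penetration depth is asymptotically exponential with mean (10), and transmission and reflection are elastic up to exponentially small terms. The quantity that controls mobility is the on-site variance $s^2$ of the effective potential, rather than the spatially averaged measure used in [4].

Some questions remain open. The constants are not uniform as $\mu_0\to0$. The bounds of Theorem 1(a) hold for all times, but the exponentially small bound on radiation is proved only for exponentially long ones. For $v\gg\sigma^{2/5}$ we show that slabs of length $e^{c/v}$ are transparent, but we do not determine the penetration depth. We expect radiative slowing to set it in that regime.
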